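\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cD}{\mathcal{D}}

\title{A Short Proof of the Support-Dependent Regret Rate\\ in Multilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repeated multilateral trade, an intermediary makes offers to $d$ agents and learns only whether all of them accept. Bacchiocchi, Castiglioni, Lunghi and Marchesi proved that, for constant $d$, regret $O(\sqrt{K^dT}\log T)$ is attainable when each valuation takes at most $K$ unknown values. We give a simpler proof under the same assumptions, and it yields the sharper bound $O(\sqrt{K^dT\log T})$. Our algorithm splits a dyadic cube once it has produced a prescribed number of trades. The analysis bounds the regret both from above and from below by sums over the trades, and subtracts one bound from twice the other. We also shorten the proof of the accompanying lower bound.
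\end{abstract}

\section{Introduction}

We consider an intermediary who repeatedly tries to close a deal among several buyers and sellers. In each of $T$ rounds it makes one take-it-or-leave-it offer per agent. It keeps the resulting margin if nobody refuses, and this yes-or-no outcome is all that it observes. The valuations come from a fixed unknown distribution and may be correlated across agents. Performance is measured by the regret against the best fixed offers.

With a single buyer this is the pricing problem of \citet{KL03}, whose worst-case regret is $\widetilde\Theta(T^{2/3})$. Learning is faster if the buyer has only $K$ possible valuations. \citet{CCP19} obtained regret $\widetilde O(\sqrt{KT})$ plus a term that depends on the spacing of the valuations. That term was removed by \citet{BCMG25}, who search for the jumps of the demand curve, and by \citet{LNOPZ25}, who use zooming with variance-aware confidence intervals.

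For $d$ agents, \citet[Theorem~6.4]{BCLM26} proved the bound $O(\sqrt{K^dT}\log T)$, and we know of no other proof of it. Their algorithm refines a cell when a test involving its estimated trade probability is passed. Their analysis estimates every cell accurately, deduces that cells far from the support grid are never split, bounds the number of cells created, and finally sums the confidence radii. We show that this chain of arguments can be avoided.

\subsection{Our Contributions}

We prove that regret $O(\sqrt{K^dT\log T})$ is attainable in the full model of \citet{BCLM26} (Theorem~\ref{thm:regret}). As in their result, $K$ is unknown to the learner and the hidden constant depends only on $d$. The bound is achieved by a new and simpler algorithm; we do not reanalyze theirs.

\paragraph{Splitting by Counting Trades}
A cube of side $w$ is split after a fixed number of trades, of order $w^{-2}\log T$. The rule involves no estimate, confidence radius or maximum depth. After a change of units, ordinary dyadic cubes replace the weighted bisection of the original algorithm.

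\paragraph{A Self-Bounding Argument}
Associate two numbers with each trade: the side $w$ of the cube that produced it, and the distance $r$ from the action played down to the support grid. Summing over the trades, we show that
\[
\E\sum r\;\le\;\Reg_T\;\le\;(d+2)\,\E\sum w+O(\log T).
\]
Twice the upper bound minus the lower bound gives $\Reg_T\le\E\sum\bigl((2d+4)w-r\bigr)+O(\log T)$. Cubes far from the grid contribute negatively to this sum, so it does not matter how many of them are created or split. Each scale has only $O(K^d)$ other cubes, and the splitting rule caps their trades. The only concentration inequality needed is a one-sided Chernoff bound for the cubes that contain an optimal action.

\paragraph{A Tight Lower Bound}
\citet[Theorem~7.1]{BCLM26} also prove a lower bound of order $\min\{\sqrt{K^dT},T^{2/3}\}$. We keep their instances and their change of measure. We verify that the instances are valid distributions with a geometric series, in place of their inclusion--exclusion and integral computations.

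\subsection{Related Work}

From \citet{BCLM26} we take the model, the idea of playing upper corners under an optimistic index, and the pointwise gap inequality behind Lemma~\ref{lem:gap}, which we reprove. They and \citet{LNOPZ25} recognized that refinement has to adapt to the probability of trade. Optimistic refinement itself goes back to \citet{KSU08} and \citet{BMSS11}, and \citet{Sli14} refines a ball after a number of plays of order its inverse squared radius.

Three further ideas have precedents. Sampling until a fixed number of successes is the inverse sampling of \citet{Hal45}. An exploration bonus proportional to $1/n$ is used by \citet{LO25}. Subtracting a lower bound on the regret from a multiple of an upper bound is the self-bounding technique of best-of-both-worlds bandit analyses \citep{WL18,ZS21}.

For bilateral trade with unrestricted supports, \citet{CLM26} and \citet{BDFL26} obtain regret $\widetilde O(T^{2/3})$. The latter paper also holds prices fixed until a trade occurs, in order to estimate the logarithm of the profit under a hazard-rate assumption.

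\section{Preliminaries}\label{sec:prelim}

The learner knows a function $g(x)=\beta-\langle\alpha,x\rangle$ that maps $[0,1]^d$ into $[-1,1]$, where $\alpha\in(0,1]^d$. The vectors $V_1,\dots,V_T\in[0,1]^d$ are i.i.d.\ copies of $V\sim\cD$, with $\cD$ unknown. In round $t$ the learner plays $x_t\in[0,1]^d$, observes $Z_t=\1\{V_t\preceq x_t\}$ and earns $Y_t=g(x_t)Z_t$. Here $\preceq$ is the coordinatewise order, and we call a round with $Z_t=1$ a \emph{trade}. With $F(x)=\Pr(V\preceq x)$, $\mu=gF$ and $\mu^\star=\sup_x\mu(x)$, the regret is
\[
\Reg_T=\E\sum_{t=1}^T\bigl(\mu^\star-\mu(x_t)\bigr)=\E\Bigl[T\mu^\star-\sum_{t=1}^TY_t\Bigr].
\]
The support $S_i$ of the $i$-th coordinate of $V$ has at most $K$ points, so the \emph{support grid} $G=\prod_iS_i$ has at most $K^d$. Logarithms are natural.

\paragraph{A Special Case: Multilateral Trade}
For a seller, let $x_i$ be the payment offered and $V_i$ the valuation. For a buyer, let $1-x_i$ be the price and $1-V_i$ the valuation. Everyone accepts exactly when $V\preceq x$. With $m$ buyers, the margin divided by $d$ is $g(x)=(m-\sum_ix_i)/d$.

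\paragraph{A Change of Units}
If $\beta<0$, always playing $\mathbf 0$ is optimal, so assume $\beta\ge0$. Consider the instance with valuations $V'=(\alpha_iV_i)_i$, margin $g'(x)=\beta-\|x\|_1$ and actions in $[0,1]^d$. Its supports have the same sizes as before. We simulate its action $x$ by playing $\pi(x)=(\min\{1,x_i/\alpha_i\})_i$. The feedback is identical, and $g(\pi(x))\ge g'(x)$, with equality when $x\preceq\alpha$. Since $\pi$ maps $\{x:x\preceq\alpha\}$ onto $[0,1]^d$, the two instances have the same optimal value, and a regret bound for the new one holds for the original. For the upper bound we may therefore assume
\[
g(x)=\beta-\|x\|_1,\qquad 0\le\beta\le1.
\]
We will not use the condition $g\ge-1$, which may now fail.

\section{Why Count Trades?}

This section is only motivation. Playing the upper corner of a cube of side $w$ gives up at most $dw$ of margin, and only in rounds with a trade. After $s$ trades, the trade probability is known to a relative error of about $1/\sqrt s$, so the statistical error is also about $1/\sqrt s$ per trade. The two errors balance at $s\approx w^{-2}$, whatever the trade probability may be. A cube that rarely trades simply takes more rounds to reach this count. The normalization that \citet{BCLM26} build into their test thus happens automatically.

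\section{Suboptimality and the Support Grid}

If $F(x)>0$, let $y(x)\in G$ be obtained by rounding each $x_i$ down to $S_i$, and put $r(x)=\|x-y(x)\|_1$. If $F(x)=0$, put $r(x)=0$. Rounding changes no agent's decision, so for $F(x)>0$,
\begin{equation}\label{eq:round}
F(y(x))=F(x),\qquad \mu(y(x))=\mu(x)+r(x)F(x).
\end{equation}
Thus $r(x)$ is the amount by which $x$ overpays on each trade. The total overpayment is a lower bound on the regret.

\begin{lemma}\label{lem:gap}
Every algorithm satisfies $\Reg_T\ge\E\sum_{t=1}^Tr(x_t)Z_t$.
\end{lemma}

We also fix a maximizer $x^\star$ of $\mu$ with $g(x^\star)\ge0$. One exists because $\mu^\star\ge\mu(\mathbf0)\ge0$. If $\mu^\star=0$ we take $x^\star=\mathbf0$, and otherwise \eqref{eq:round} shows that the positive supremum is attained in $G$.

\section{Algorithm Description}

Algorithm~\ref{alg:count} keeps a collection of active dyadic cubes covering $[0,1]^d$. A cube $A$ has side $w_A$, lower corner $\ell_A$ and upper corner $u_A$. It carries two counters, both initially zero: its number of plays $n_A$ and its number of trades $s_A$. We set
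\[
c=1+\lceil6\log T\rceil,\qquad F_A^+=\frac{(1+w_A)s_A+c/w_A}{n_A+1}.
\]
In words, $F_A^+$ is a slightly inflated frequency of trade, in which the cube starts with a \emph{credit} of $c/w_A$ fictitious trades.

\begin{algorithm}[H]
\caption{Zooming by counting trades}\label{alg:count}
Start with $[0,1]^d$ as the only active cube. In each round $t=1,\dots,T$:
\begin{enumerate}
\item Select an active cube $A$ maximizing the index $g(\ell_A)F_A^+$, breaking ties by a fixed rule.
\item Play $x_t=u_A$. Add $1$ to $n_A$ and add $Z_t$ to $s_A$.
\item If $s_A=2^{d+1}c/w_A^2$, replace $A$ by its $2^d$ children of side $w_A/2$.
\end{enumerate}
\end{algorithm}

The threshold in step 3 is an integer, so $s_A$ never exceeds it. At most $1+T/2$ cubes are ever created, so the algorithm is efficient.

\section{Algorithm Guarantees}

We first check that the selected index is at least $\mu^\star$. We then turn this into an upper bound on the regret, and combine that bound with Lemma~\ref{lem:gap}.

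\paragraph{Clean Event}
Fix a chain $[0,1]^d=A_0\supset A_1\supset\cdots$ of cubes containing $x^\star$, each a child of the previous one. In every round exactly one of them is active. Let $\mathcal E$ be the event that, at the start of every round, this cube $A$ satisfies $F_A^+\ge F(u_A)$.

\begin{lemma}\label{lem:clean}
$\Pr(\mathcal E)\ge1-1/T$.
\end{lemma}

On $\mathcal E$ the index of that cube is at least $g(x^\star)F(x^\star)$, because $g(\ell_A)\ge g(x^\star)\ge0$ and $F(u_A)\ge F(x^\star)$. Hence every selected cube has index at least $\mu^\star$.

\paragraph{Charging the Regret to the Trades}
From here on, $n_A$ and $s_A$ denote final values, and $\sum_A$ ranges over all cubes ever created.

\begin{lemma}\label{lem:charge}
Algorithm~\ref{alg:count} satisfies $\Reg_T\le c+d+(d+2)\,\E\sum_Aw_As_A$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E$ holds. When a cube $A$ was selected for the last time, it had $n_A-1$ plays, at most $s_A$ trades, and index at least $\mu^\star\ge0$. In particular $0\le g(\ell_A)\le1$. Since $g(\ell_A)=g(u_A)+dw_A$, we get
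\[
n_A\mu^\star\le g(\ell_A)\Bigl((1+w_A)s_A+\frac c{w_A}\Bigr)\le g(u_A)s_A+(d+1)w_As_A+\frac c{w_A}.
\]
The outer inequality also holds for cubes that were never played. We sum it over all cubes, using $\sum_An_A=T$ and $\sum_Ag(u_A)s_A=\sum_tY_t$. The root has credit $c$, and the children of a split cube $A$ have total credit $2^d\cdot2c/w_A=w_As_A$. So $\sum_Ac/w_A\le c+\sum_Aw_As_A$, and
\[
T\mu^\star-\sum_tY_t\le c+(d+2)\sum_Aw_As_A .
\]
If $\mathcal E$ fails, the left side is at most $dT$, since $\mu^\star\le\beta\le1$ and $g\ge\beta-d$. Taking expectations and applying Lemma~\ref{lem:clean} completes the proof.
\end{proof}

\paragraph{Regret Guarantee}
It remains to subtract one bound from twice the other.

\begin{theorem}\label{thm:regret}
On every instance of the model of Section~\ref{sec:prelim}, Algorithm~\ref{alg:count}, run after the change of units, satisfies
\[
\Reg_T\le8(d+2)\sqrt{(4d+8)^d\,|G|\,cT}+2(c+d).
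\]
In particular, $\Reg_T=O(\sqrt{K^dT\log T})$ for constant $d$ and $T\ge2$.
\end{theorem}

\begin{proof}
Let $D=2d+4$ and $C=(2D)^d|G|$. Lemma~\ref{lem:gap} says that $\Reg_T\ge\E\sum_Ar(u_A)s_A$. Together with Lemma~\ref{lem:charge}, this gives
\begin{equation}\label{eq:self}
\Reg_T=2\Reg_T-\Reg_T\le2(c+d)+\E\sum_A\bigl(Dw_A-r(u_A)\bigr)s_A .
\end{equation}
We bound the last sum almost surely. Fix $\varepsilon>0$. There are at most $T$ trades, so the cubes of side at most $\varepsilon$ contribute at most $D\varepsilon T$.

Now fix a side $w>\varepsilon$. A cube $A$ of this side contributes positively only if $r(u_A)<Dw$ and $s_A>0$. The second condition implies $F(u_A)>0$ almost surely, and then the first gives $u_A\in y+[0,Dw)^d$ for some $y\in G$. Upper corners lie in $w\mathbb Z^d$, so there are at most $D^d|G|$ such cubes. By step 3, each contributes at most $Dw\cdot2^{d+1}c/w^2$, and together they contribute at most $2DCc/w$.

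The sum of $1/w$ over the dyadic sides $w>\varepsilon$ is at most $2/\varepsilon$. The sum in \eqref{eq:self} is therefore at most $D\varepsilon T+4DCc/\varepsilon$, which equals $4D\sqrt{CcT}$ for $\varepsilon=2\sqrt{Cc/T}$.
\end{proof}

\section{A Tight Lower Bound}

The next result shows that Theorem~\ref{thm:regret} is optimal up to a factor $O(\sqrt{\log T})$ when $4\le K\le T^{1/(3d)}$.

\begin{theorem}[\citealp{BCLM26}]\label{thm:lower}
Let $d\ge1$, $K\ge4$, $T\ge1$ and $g(x)=1-\frac1d\sum_ix_i$, which corresponds to $d$ buyers and no sellers. Against any algorithm, some distribution with at most $K$ points in each marginal support forces
\[
\Reg_T\ge\frac1{32(4d)^d}\min\bigl\{\sqrt{K^dT},\,T^{2/3}\bigr\}.
\]
\end{theorem}

The construction needs a distribution whose CDF equals $1/(4g)$ on a grid, and which has enough mass at every grid point to be perturbed. Both properties can be read off the power series of $1/(4g)$, since its coefficients are positive and each monomial is the cumulative function of a product measure. Appendix~\ref{app:lower} has the full proof.

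\begin{thebibliography}{99}

\bibitem[Bacchiocchi et~al.(2025)]{BCMG25}
F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, and N.~Gatti.
Regret minimization for piecewise linear rewards: Contracts, auctions, and beyond. arXiv:2503.01701, 2025.

\bibitem[Bacchiocchi et~al.(2026)]{BCLM26}
F.~Bacchiocchi, M.~Castiglioni, A.~Lunghi, and A.~Marchesi.
Support-dependent regret rates for profit maximization in multilateral trade. arXiv:2610.08611, 2026.

\bibitem[Br\"ustle et~al.(2026)]{BDFL26}
J.~Br\"ustle, S.~Di~Gregorio, F.~Fusco, and S.~Leonardi.
Regret bounds for profit maximization in bilateral trade: Learning the best posted-price mechanism. arXiv:2611.08173, 2026.

\bibitem[Bubeck et~al.(2011)]{BMSS11}
S.~Bubeck, R.~Munos, G.~Stoltz, and C.~Szepesv\'ari.
$\mathcal X$-armed bandits. \emph{Journal of Machine Learning Research}, 12, 2011.

\bibitem[Castiglioni et~al.(2026)]{CLM26}
M.~Castiglioni, A.~Lunghi, and A.~Marchesi.
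Optimal regret for profit maximization in bilateral trade. arXiv:2611.09558, 2026.

\bibitem[Cesa-Bianchi et~al.(2019)]{CCP19}
N.~Cesa-Bianchi, T.~Cesari, and V.~Perchet.
Dynamic pricing with finitely many unknown valuations. In \emph{ALT}, 2019.

\bibitem[Haldane(1945)]{Hal45}
J.~B.~S. Haldane.
On a method of estimating frequencies. \emph{Biometrika}, 33, 1945.

\bibitem[Kleinberg and Leighton(2003)]{KL03}
R.~Kleinberg and T.~Leighton.
The value of knowing a demand curve: Bounds on regret for online posted-price auctions. In \emph{FOCS}, 2003.

\bibitem[Kleinberg et~al.(2008)]{KSU08}
R.~Kleinberg, A.~Slivkins, and E.~Upfal.
Multi-armed bandits in metric spaces. In \emph{STOC}, 2008.

\bibitem[Lattimore and Szepesv\'ari(2020)]{LS20}
T.~Lattimore and C.~Szepesv\'ari.
\emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem[Lee and Oh(2025)]{LO25}
H.~Lee and M.~Oh.
Minimax optimal reinforcement learning with quasi-optimism. In \emph{ICLR}, 2025.

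\bibitem[Lykouris et~al.(2025)]{LNOPZ25}
T.~Lykouris, S.~Nietert, P.~Okoroafor, C.~Podimata, and J.~Zimmert.
Contextual dynamic pricing with heterogeneous buyers. arXiv:2512.09513, 2025.

\bibitem[Slivkins(2014)]{Sli14}
A.~Slivkins.
Contextual bandits with similarity information. \emph{Journal of Machine Learning Research}, 15, 2014.

\bibitem[Wei and Luo(2018)]{WL18}
C.-Y. Wei and H.~Luo.
More adaptive algorithms for adversarial bandits. In \emph{COLT}, 2018.

\bibitem[Zimmert and Seldin(2021)]{ZS21}
J.~Zimmert and Y.~Seldin.
Tsallis-INF: An optimal algorithm for stochastic and adversarial bandits. \emph{Journal of Machine Learning Research}, 22, 2021.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We have $\mu^\star-\mu(x)\ge r(x)F(x)$, by \eqref{eq:round} if $F(x)>0$ and trivially otherwise. Apply this at $x_t$, note that $\E[r(x_t)F(x_t)]=\E[r(x_t)Z_t]$, and sum over $t$.
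\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Fix $h$, and let $w=2^{-h}$ and $p=F(u_{A_h})$. The outcomes of the successive plays of $A_h$ can be regarded as an initial segment of an i.i.d.\ Bernoulli$(p)$ sequence. Let $\sigma_n$ be the sum of its first $n$ terms. Since $1-e^{-w}\ge w/(1+w)$,
\[
\E\,e^{-w\sigma_n}=\bigl(1-p(1-e^{-w})\bigr)^n\le e^{-npw/(1+w)} .
\]
By Markov's inequality, $npw/(1+w)\le w\sigma_n+3\log T$ with probability at least $1-T^{-3}$. Multiplying by $(1+w)/w$, and using $1+w\le2$ and $p\le1/w$, we obtain
\[
(n+1)p\le(1+w)\sigma_n+c/w .
\]
This is the inequality $F(u_{A_h})\le F_{A_h}^+$ after $n$ plays. Only pairs with $0\le h,n<T$ can occur at the start of a round, so a union bound over these $T^2$ pairs proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $L=\min\{K,T^{1/(3d)}\}$ and $M=\max\{2,\lceil L/2\rceil\}$, so that $M+2\le K$ and $L/2\le M\le2L$. Put
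\[
\rho=\frac1{2M},\qquad N=M^d,\qquad \gamma=\frac1{4(2d)^d}\le\frac18,\qquad \varepsilon=\gamma\min\Bigl\{\frac1N,\sqrt{\frac NT}\Bigr\}.
\]
Let $I=\{0,\rho,\dots,1/2\}$, and write $\delta_v$ for the unit mass at $v$. All our distributions are supported in $I^d\cup\{\1\}$, so each marginal takes at most $K$ values.

\paragraph{The Reference Instance}
On $[0,1/2]^d$, the geometric series and the multinomial theorem give
\[
\frac1{4g(x)}=\frac14\sum_{n\ge0}\Bigl(\frac{x_1+\dots+x_d}d\Bigr)^n=\sum_{k\in\mathbb Z_{\ge0}^d}a_k\prod_ix_i^{k_i},\qquad a_k\ge\frac1{4d^{\|k\|_1}} .
\]
For an integer $q\ge0$, let $\nu_q$ be the nonnegative measure on $I$ with $\nu_q([0,t])=t^q$ for all $t\in I$, where $0^0=1$. Then $\nu=\sum_ka_k\,\nu_{k_1}\otimes\dots\otimes\nu_{k_d}$ has cumulative function $1/(4g)$ on $I^d$. In particular, its total mass is $1/2$. We have $\nu_0=\delta_0$, and $\nu_1$ gives mass $\rho$ to each nonzero point of $I$. So, for $z\in I^d$, the single term with $k_i=\1\{z_i>0\}$ shows that
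\[
\nu(\{z\})\ge\tfrac14(\rho/d)^d=\gamma/N\ge\varepsilon .
\]
Let $\cD_0=\nu+\frac12\delta_{\1}$, with CDF $F_0$. Every point of $I^d$ has mean reward $1/4$. No action does better: rounding $x\ne\1$ down to $I^d$ preserves $F_0$ and does not decrease $g$, while $g(\1)=0$.

\paragraph{The Perturbed Instances}
For each of the $N$ points $z\in I^d\cap[0,1/2)^d$, define
\[
Q_z=z+[0,\rho)^d,\qquad \cD_z=\cD_0+\varepsilon\bigotimes_{i=1}^d\bigl(\delta_{z_i}-\delta_{z_i+\rho}\bigr).
\]
The signed product measure has total mass zero and atoms $\pm1$ in $I^d$, and its cumulative function is the indicator of $Q_z$. Hence $\cD_z$ is a probability distribution with CDF $F_z(x)=F_0(x)+\varepsilon\1\{x\in Q_z\}$. Under $\cD_z$, the action $z$ earns at least $1/4+\varepsilon/2$, and every action outside $Q_z$ earns at most $1/4$.

\paragraph{Change of Measure}
Let $\mathbb P_0$ and $\mathbb P_z$ be the laws of the interaction under $\cD_0$ and $\cD_z$, and let $\tau_z$ count the rounds played in $Q_z$. The cells $Q_z$ are disjoint, so we can fix $z$ with $\E_0\tau_z\le T/N$. On $Q_z$ we have $F_z\in[1/4,5/8]$, so the Bernoulli divergence satisfies
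\[
\mathrm{kl}(F_0,F_z)\le\frac{\varepsilon^2}{F_z(1-F_z)}\le8\varepsilon^2 .
\]
Outside $Q_z$ it is zero. By the chain rule \citep[see][Lemma~15.1]{LS20},
\[
\mathrm{KL}(\mathbb P_0,\mathbb P_z)=\E_0\sum_t\mathrm{kl}\bigl(F_0(x_t),F_z(x_t)\bigr)\le8\varepsilon^2T/N .
\]
Pinsker's inequality bounds the total variation distance by $\sqrt{\mathrm{KL}/2}$, so
\[
\E_z\tau_z\le\frac TN+2\varepsilon T\sqrt{\frac TN}\le\frac T2+2\gamma T\le\frac{3T}4 .
\]
The regret under $\cD_z$ is therefore at least $\varepsilon T/8=\frac\gamma8\min\{T/N,\sqrt{NT}\}$. Finally, $L/2\le M\le2L$ gives $T/N\ge2^{-d}T^{2/3}$ and $\sqrt{NT}\ge2^{-d}\min\{\sqrt{K^dT},T^{2/3}\}$. Since $2^{-d}\gamma/8=1/(32(4d)^d)$, the theorem follows.\qed

\end{document}
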